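\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

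\title{Neumann Homogenization Beyond Almost Periodic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully nonlinear uniformly elliptic equations in a strip with oscillatory Neumann data, and we determine which operators homogenize all stationary ergodic data. They are exactly those for which the effective constant of periodic data always lies on the same side of its mean. Convex and concave operators are of this kind, while some arbitrarily small perturbations of the Laplacian are not. We also prove that every operator homogenizes data that are almost periodic in law and mix at a polylogarithmic rate, and that this condition on the rate is sharp up to the exponent. This contains the almost periodic theorem of Guillen and Schwab, and it removes the restrictions on the operator in the theorems of Feldman, Kim and Souganidis on the strip problem with mixing data. The proofs use the resolvent of the Dirichlet-to-Neumann operator.
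\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

The purpose of this paper is to find out which oscillating Neumann data are averaged by a fully nonlinear elliptic equation (earlier work is discussed in Section \ref{sec:Background}). Guillen and Schwab \cite{GS} proved homogenization for almost periodic data by viewing the problem as a nonlocal equation on the boundary. We keep their equation and their point of view, and let the data be stationary and ergodic. The outcome then depends on the operator, and we identify the operators for which homogenization always takes place. We also give a condition on the data, much weaker than almost periodicity, which suffices for all operators.

Let $d\ge1$. We write $X=(x,t)\in\R^d\times\R$, let $\nu$ be the unit vector in the $t$ direction, and set
\[
\Sigma^r=\{0<t<r\},\qquad \Sigma^\infty=\{t>0\},\qquad \Sigma_r=\{t=r\}.
\]
We identify $\Sigma_0$ with $\R^d$. The object of study is the bounded solution of
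\begin{equation}\label{eq:Main}
\begin{cases}
F(D^2u^\ep)=0&\text{in }\Sigma^1,\\
u^\ep=0&\text{on }\Sigma_1,\\
-\partial_\nu u^\ep=g(x/\ep)&\text{on }\Sigma_0.
\end{cases}
\end{equation}
This is the problem of \cite{GS}, with the sign of $g$ reversed so that $u^\ep$ increases with $g$. Throughout, $F$ is uniformly elliptic and positively $1$-homogeneous, and $g$ is a bounded continuous function, possibly random. We say that $g$ \emph{homogenizes} if there is a deterministic constant $\bar g$ such that, almost surely,
\[
u^\ep\to\bar g\,(1-t)\quad\text{locally uniformly in }\overline{\Sigma^1}\text{ as }\ep\to0.
\]

Our first theorem holds for every $F$. Almost periodicity in law and the mixing coefficient $\beta_g$ are introduced in Definitions \ref{def:AP} and \ref{def:Mixing}.

\begin{thm}\label{thm:Mixing}
There is $q_0=q_0(d,\lambda,\Lambda)$ with the following property. If $g$ is almost periodic in law and $\beta_g(r)=O((\log r)^{-q_0})$ as $r\to\infty$, then $g$ homogenizes and
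\begin{equation}\label{eq:Uniform}
\sup_{X\in\overline{\Sigma^1}}\E\,|u^\ep(X)-\bar g\,(1-t)|\to0 .
\end{equation}
If the law of $g$ is invariant under $\Z^d$ and $\beta_g(r)=O(r^{-q})$ for some $q>0$, then the left side of \eqref{eq:Uniform} is $O(\ep^\gamma)$ with $\gamma=\gamma(d,\lambda,\Lambda,q)>0$.
\end{thm}

In particular, a continuous periodic function $\psi$ has an effective constant $\bar\psi$. In general it differs from the mean value $\mean\psi$.

\begin{DEF}\label{def:OneSided}
$F$ is \emph{one-sided} if $\bar\psi\ge\mean\psi$ for all continuous $\Z^d$-periodic $\psi$, or $\bar\psi\le\mean\psi$ for all such $\psi$.
\end{DEF}

This property of periodic problems decides the stationary ergodic case completely.

\begin{thm}\label{thm:Dichotomy}\leavevmode
\begin{itemize}
\item[(i)] If $F$ is one-sided, then every stationary ergodic $g$ homogenizes.
\item[(ii)] If $F$ is not one-sided, then there is a stationary ergodic, $1$-Lipschitz field $g$ with values in $[0,1]$ which does not homogenize: almost surely, $u^\ep\to1-t$ along one deterministic sequence $\ep\to0$ and $u^\ep\to0$ along another. Moreover, $\beta_g(r)=O((\log r)^{-q_1})$ for some $q_1>0$.
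\end{itemize}
\end{thm}

Both alternatives occur.

\begin{prop}\label{prop:Examples}\leavevmode
\begin{itemize}
\item[(i)] If $F$ is convex or concave, or more generally has a linear minorant or a linear majorant, then $F$ is one-sided.
\item[(ii)] For all small $\kappa>0$, neither of the following operators is one-sided:
\begin{gather*}
\Delta u+\kappa\,\frac{u_{x_1x_1}^3-3u_{x_1x_1}u_{x_1t}^2}{u_{x_1x_1}^2+u_{x_1t}^2}\quad(d\ge1),\\
\Delta u+\kappa\big(|u_{x_1x_1}|-|u_{x_2x_2}|\big)\quad(d\ge2).
\end{gather*}
The quotient is understood to be $0$ where its denominator vanishes.
\end{itemize}
\end{prop}

\begin{rem}
A deterministic almost periodic function is almost periodic in law and has $\beta_g=0$, and for such a function \eqref{eq:Uniform} is uniform convergence. Hence Theorem \ref{thm:Mixing} contains \cite[Theorem 1.1]{GS}. It also covers all stationary fields with a finite range of dependence, checkerboards with an arbitrary single-site law, and sums of such fields with almost periodic functions.
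\end{rem}

\begin{rem}
By Theorem \ref{thm:Dichotomy}(ii), a negative power of $\log r$ is the correct form for the mixing hypothesis in Theorem \ref{thm:Mixing}. We do not determine the critical power. We also do not treat curved domains or operators that oscillate in the interior.
\end{rem}

The proofs take place on $\Sigma_0$. For $R>0$, let $W_Rg$ be the bounded solution of
\begin{equation}\label{eq:Robin}
\begin{cases}
F(D^2W)=0&\text{in }\Sigma^\infty,\\
R^{-1}W-\partial_\nu W=g&\text{on }\Sigma_0,
\end{cases}
\qquad\text{and put}\qquad J_Rg:=R^{-1}W_Rg\big|_{\Sigma_0}.
\end{equation}
Thus $J_R=(1-R\mathcal I)^{-1}$, where $\mathcal I$ is the Dirichlet-to-Neumann operator of the half-space. One may think of $J_Rg$ as a nonlinear average of $g$ at the scale $R$. The positive results above are consequences of the following statement, in which $B_r(y)$ denotes a ball in $\Sigma_0$ and $B_r=B_r(0)$.

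\begin{thm}\label{thm:Boundary}
Under the hypotheses of Theorem \ref{thm:Mixing} or of Theorem \ref{thm:Dichotomy}(i), there is a constant $\bar g$ such that, almost surely, for every $K\ge1$,
\[
\sup_{B_{KR}}|J_Rg-\bar g|\to0\quad\text{as }R\to\infty .
\]
In the setting of Theorem \ref{thm:Mixing}, also $\sup_y\E\sup_{B_{KR}(y)}|J_Rg-\bar g|\to0$. In its algebraic case this quantity is $O(K^dR^{-\gamma})$, uniformly in $K$, with $\gamma=\gamma(d,\lambda,\Lambda,q)>0$.
\end{thm}

It is helpful to compare with $F=\Delta$. Then $J_R=(1+R(-\Delta)^{1/2})^{-1}$ is convolution with a probability density, and Theorem \ref{thm:Boundary} reduces to the ergodic theorem. A nonlinear $J_R$ need not preserve the mean. If the effective constant can exceed the mean, then the gain can be repeated over many scales, until a set of very small density carries almost all of the weight. If a gain is possible in both directions, then sparse sets at larger and larger scales can push $J_Rg$ up and down forever. When $F$ is one-sided, only one direction is available, and this forces convergence.

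\section{Some Background}\label{sec:Background}

For nondivergence equations, oscillating Neumann conditions were first understood when the boundary shares the periodicity of the medium; see \cite{BDLS} and its references. Choi, Kim and Lee \cite{CKL} treated strips with irrational normals. Choi and Kim added periodic oscillations in the operator and curved domains \cite{CK}, and then oblique and nonlinear boundary conditions \cite{CK2}. The nonlocal approach of \cite{GS} adapts Ishii's treatment of almost periodic Hamilton--Jacobi equations \cite{Ishii}, and it was extended to singular drifts in \cite{GS2}. All of these works rely on the compactness of the translates of the data.

The closest earlier work is that of Feldman, Kim and Souganidis \cite{FKS}, who considered random data. They homogenized \eqref{eq:Main} under uniform $\phi$-mixing with sufficiently fast decay, provided that $F$ is convex or concave, or that its ellipticity ratio is restricted \cite[Theorems A and B(i)]{FKS}. For general $F$ they treated checkerboards satisfying a logarithmic Sobolev inequality \cite[Theorem B(ii)]{FKS}. Their paper also covers Dirichlet data and curved domains. For \eqref{eq:Main}, Theorem \ref{thm:Mixing} removes both restrictions on $F$ and weakens the mixing assumption, since $\beta_g\le\phi$. Theorem \ref{thm:Dichotomy}(i) removes the mixing assumption altogether in the convex and concave cases. We use their observation that a single site has a small influence on the solution, and that this gives concentration for smooth distributions. The reduction of arbitrary distributions to smooth ones is carried out in Lemma \ref{lem:Concentration}.

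In the interior, stationary ergodic homogenization holds for all uniformly elliptic operators \cite{CSW}, and the proof depends on the Aleksandrov--Bakelman--Pucci (ABP) estimate. As \cite{FKS} points out, no boundary substitute is available, and elliptic measure can be singular. As far as we know, \eqref{eq:Main} had not been homogenized for general stationary ergodic data for any nonlinear $F$, and no counterexample was known. Our proof of Theorem \ref{thm:Dichotomy}(i) uses neither an ABP estimate nor a subadditive quantity.

The counterexample draws on two earlier ideas. Superposing oscillations at widely separated scales is the classical way to produce singular elliptic measures \cite{CFK,MMS}, and Jiang and Xu \cite{JX} recently used it to disprove an integral ABP estimate for nonlocal operators. Letting rare structures of increasing size favor two players in turn is Ziliotto's idea for nonconvex Hamilton--Jacobi equations \cite{Zil}; see also \cite{FS,FFZ}.

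\section{The Setup}\label{sec:Setup}

\subsection{Assumptions}

The following are in force throughout.

\begin{itemize}
\item Uniform ellipticity: for all symmetric matrices $A,B$,
\[
\M^-(A-B)\le F(A)-F(B)\le\M^+(A-B).
\]
Here $\M^+(A)$ and $\M^-(A)$ are the supremum and the infimum of $\Tr(A_0A)$ over $\lambda\,\mathrm{Id}\le A_0\le\Lambda\,\mathrm{Id}$, and $0<\lambda\le\Lambda$.
\item Homogeneity: $F(sA)=sF(A)$ for $s\ge0$.
\item Data: $g$ is a random element of $C(\R^d)$, bounded by a deterministic constant. By homogeneity we may take $|g|\le1$. It is \emph{stationary} if its law is invariant under all translations, and \emph{ergodic} if invariant events are trivial.
\item Notation: $\norm\cdot$ is the supremum norm and $B_r^+=\{|X|\le r,\ t\ge0\}$. The letters $C,c,\gamma$ denote positive constants which may change from line to line. Unless we say otherwise they are \emph{universal}, that is, they depend only on $d,\lambda,\Lambda$. We fix a universal $\alpha\in(0,\min\{\frac12,\frac\lambda\Lambda\}]$ for which Theorem \ref{thm:MS} holds.
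\end{itemize}

\begin{DEF}\label{def:AP}
$g$ is \emph{almost periodic in law} if for every $\delta>0$ there is $L$ such that every ball of radius $L$ contains a point $\tau$ for which the laws of $g$ and $g(\cdot+\tau)$ have a coupling $(g',g'')$ with $\norm{g'-g''}\le\delta$ almost surely.
\end{DEF}

For $\sigma$-algebras $\mathcal A,\mathcal B$, let $\beta(\mathcal A,\mathcal B)\in[0,1]$ be the total variation distance, on $\mathcal A\otimes\mathcal B$, between the joint law and the product of the marginals \cite{Bradley}. Let $\F(U)$ be the $\sigma$-algebra generated by $g|_U$.

\begin{DEF}\label{def:Mixing}
For $r>0$,
\[
\beta_g(r):=\sup_Q\,(r/s)^d\,\beta\big(\F(Q),\F(\{\dist(\cdot,Q)\ge r\})\big),
\]
where $Q$ ranges over the axis-parallel cubes of side $s\ge r$. We say that $g$ has \emph{range at most $\ell$} if $\beta_g(r)=0$ for $r\ge\ell$.
\end{DEF}

Note that $\beta_{g(\cdot/L)}(r)=\beta_g(r/L)$. We will use two more elementary facts.
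\begin{itemize}
\item[(M1)] If $g$ is a pointwise function of countably many independent fields $g_k$, then $\beta_g\le\sum_k\beta_{g_k}$. Indeed, total variation distance is subadditive for product measures.
\item[(M2)] If $g$ is stationary, then $\beta_g(r)\le2^{d+1}\PP(g\not\equiv0\text{ on }[0,r]^d)$. Indeed, $\{g|_Q\equiv0\}$ is an atom of $\F(Q)$, so that $\beta(\F(Q),\mathcal B)\le2\PP(g|_Q\not\equiv0)$ for every $\mathcal B$, and $Q$ is covered by at most $(2s/r)^d$ cubes of side $r$.
\end{itemize}

\subsection{Preliminary Results}

All equations hold in the viscosity sense. Existence and comparison are recalled in Appendix \ref{sec:Visc}, and regularity in Appendix \ref{sec:Reg}. We write $J_R^\pm$ for the resolvents of $\M^\pm$. The operator $\tilde F(A):=-F(-A)$ satisfies the same assumptions as $F$, and its resolvent is $g\mapsto-J_R(-g)$. In particular $J_R^-g=-J_R^+(-g)$.

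Our basic barrier is
\[
\Theta(X):=|X+\nu|^{1/2}+C_0(1+t)^{1/2},\qquad t\ge0 .
\]
The Hessian of the first term is $O((1+t)^{-3/2})$. Hence, for a large universal $C_0\ge1$, the function $\Theta$ is Lipschitz, $\Theta\ge|X|^{1/2}$, and
\begin{equation}\label{eq:Theta}
\M^+(D^2\Theta)<0,\qquad \partial_\nu\Theta\le C_0\quad\text{and}\quad\Theta-\partial_\nu\Theta\ge|x|^{1/2}\quad\text{on }\Sigma_0 .
\end{equation}

\begin{lem}\label{lem:Basic}
Let $g,h$ be bounded and continuous, $0<r\le R$, and $K\ge1$.
\begin{itemize}
\item[(a)] $J_R$ is order preserving and positively homogeneous, and it commutes with translations and with the addition of constants. Also $J_{LR}[g(\cdot/L)](Lx)=J_Rg(x)$ and $|W_Rg|\le R\norm g$.
\item[(b)] $J_R^-(g-h)\le J_Rg-J_Rh\le J_R^+(g-h)$.
\item[(c)] $\frac rRJ_rg=J_R[g-(1-\frac rR)J_rg]$, and therefore
\[
(1-\tfrac rR)\,J_R^-J_rg\le J_Rg-\tfrac rRJ_rg\le(1-\tfrac rR)\,J_R^+J_rg .
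\]
\item[(d)] $|J_Rg(x)-J_Rg(y)|\le C\norm g\,(|x-y|/R)^\alpha$.
\item[(e)] $J_Rg(y)-J_Rh(y)\le\sup_{B_{KR}(y)}(g-h)+C\norm{g-h}K^{-1/2}$.
\item[(f)] If $g\ge0$ and $g\not\equiv0$, then $J_R^-g>0$ everywhere.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from comparison and uniqueness, and (b) from Lemma \ref{lem:Difference} and comparison. For (c), note that $W=W_rg$ satisfies $R^{-1}W-\partial_\nu W=g-(1-\frac rR)J_rg$, and then use (b). Part (d) is Theorem \ref{thm:MS}(i), rescaled.

For (e), take $R=1$ and $y=0$, and let $m$ be the supremum. Then $g-h\le m+2\norm{g-h}K^{-1/2}|x|^{1/2}$. By \eqref{eq:Theta} and comparison, $W_1g-W_1h\le m+2\norm{g-h}K^{-1/2}\Theta$.

In (f), the solution $W$ of \eqref{eq:Robin} for $\M^-$ is nonnegative and not identically zero, hence positive in $\Sigma^\infty$ by the strong maximum principle. If $W$ vanished at a point of $\Sigma_0$, then Hopf's barrier would touch it there from below with positive normal derivative. This contradicts $R^{-1}W-\partial_\nu W\ge0$.
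\end{proof}

By (e), $J_Rg(y)$ is continuous under bounded, locally uniform convergence of $g$. This takes care of measurability.

\begin{lem}\label{lem:Periodic}
If $\psi$ is continuous and $L\Z^d$-periodic, then there is a constant $\bar\psi$ such that
\[
\inf J_R\psi\le\bar\psi\le\sup J_R\psi,\qquad\norm{J_R\psi-\bar\psi}\le C\norm\psi\,(L/R)^\alpha
\]
for all $R>0$. Moreover, $\overline{\psi-J_1\psi}=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Basic}(c), $\sup J_R\psi$ is nonincreasing in $R$ and $\inf J_R\psi$ is nondecreasing. By (d) and periodicity, they differ by at most $C\norm\psi(L/R)^\alpha$. Finally, (c) gives $\norm{J_R[\psi-J_1\psi]}\le2\norm\psi/R$ for $R\ge1$.
\end{proof}

Lemma \ref{lem:Transfer} will show that $\bar\psi$ is the effective constant of $\psi$. It is unchanged when $\psi$ is dilated, so the choice of period in Definition \ref{def:OneSided} is immaterial.

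Sets of small measure need not be negligible for $J_R$, but the following sets are. Call $E\subset\Sigma_0$ \emph{$(\delta,R)$-thin} if, for some $\ell\le R$, it lies within distance $\delta\ell$ of a set $Z$ consisting either of points or of parallel hyperplanes, at mutual distance at least $\ell$.

\begin{lem}\label{lem:Thin}
If $E_1,\dots,E_k$ are $(\delta,R)$-thin and $g=h$ on $B_{KR}\setminus\bigcup_jE_j$, then
\[
|J_Rg(0)-J_Rh(0)|\le C\norm{g-h}\,(k\delta^\alpha+K^{-1/2}).
\]
\end{lem}

\begin{proof}
We may assume $\delta\le1/8$. Given one thin set $E$, with its $\ell$ and $Z$, put
\[
\varrho(X)=\big(\dist(x,Z/\ell)^2+(t+\delta)^2\big)^{1/2}.
\]
Let $\varphi:(0,\infty)\to[-1,0]$ be smooth and nonincreasing, equal to $-s^{1-\alpha}$ for $s\le1/4$ and constant for $s\ge1/3$. On $\{\varrho<1/2\}$, the function $\varrho$ is locally the distance to an affine subspace of codimension at least two. Hence, on $\{\varrho\le1/4\}$,
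\[
\M^+(D^2\varphi(\varrho))\le(1-\alpha)(\Lambda\alpha-\lambda)\varrho^{-1-\alpha}\le0 .
\]
Elsewhere the Hessian is bounded, and it vanishes for $t\ge1$. So $V=\varphi(\varrho)-C_1e^{-t}$ satisfies $\M^+(D^2V)\le0$ for a universal $C_1$. The function $V_E=\ell V(\cdot/\ell)+(2C_1+1)R$ lies between $C_1R$ and $CR$, and on $\Sigma_0$,
\[
R^{-1}V_E-\partial_\nu V_E\ge-\delta\,\frac{\varphi'(\varrho)}{\varrho}(x/\ell,0)\ge c\,\delta^{-\alpha}\ind_E .
\]
Now compare $\pm(W_Rg-W_Rh)$ with $C\norm{g-h}\big(\delta^\alpha\sum_jV_{E_j}+K^{-1/2}R\,\Theta(\cdot/R)\big)$.
\end{proof}

\section{Comparing Data Across Scales}\label{sec:Substitution}

Suppose that near each point $y$ the data $g$ dominate $h$ after averaging at some scale $r(y)\ll R$. We would like to conclude that $J_Rg$ almost dominates $J_Rh$. For a single scale $r$, this is in the spirit of the perturbed test function method \cite{Evans}. We need to let $r(y)$ vary arbitrarily, with an error that does not depend on the number of scales involved. This is possible because solutions with bounded Neumann data are close to affine functions at every scale, although their slopes may be large. The proof of this fact is the usual iteration from \cite[Chapter 8]{CC}.

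\begin{lem}\label{lem:Zygmund}
Let $U$ be a bounded continuous solution of $F(D^2U)=0$ in $\Sigma^\infty$ with $-\partial_\nu U=f$ on $\Sigma_0$, where $f$ is continuous and $|f|\le2$. For each $\rho>0$ there is $p\in\R^d$ such that
\[
|U(X)-U(0)-p\cdot x|\le C\rho\quad\text{in }B_\rho^+ .
\]
The constant $C$ does not depend on $\norm U$.
\end{lem}

\begin{proof}
Let $\omega(\rho)=\rho^{-1}\inf_l\sup_{B_\rho^+}|U-l|$, where $l$ ranges over the affine functions of $x$. Let $U_0$ solve $F(D^2U_0)=0$ in $\Sigma^\rho$, with $\partial_\nu U_0=0$ on $\Sigma_0$ and $U_0=U$ on $\Sigma_\rho$. By comparison, $|U-U_0|\le2(\rho-t)$. Theorem \ref{thm:MS}(ii), applied to $U_0-l$, gives for $\vartheta\le1/2$
\[
\omega(\vartheta\rho)\le C\vartheta^\alpha(\omega(\rho)+2)+2/\vartheta .
\]
For a small universal $\vartheta$, this yields $\omega(\vartheta\rho)\le\frac12\omega(\rho)+C$. We iterate, starting from the radius $\vartheta^{-k}\rho$, and let $k\to\infty$. Since $U$ is bounded, we obtain $\omega\le2C$.
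\end{proof}

\begin{lem}[Substitution]\label{lem:Substitution}
Let $g,h$ be continuous with $|g|,|h|\le1$, and let $K\ge1$ and $R>0$. Suppose that for every $y$ with $h(y)>g(y)$ there is $r\in(0,R/K^2]$ such that
\[
\sup_{B_{Kr}(y)}h\le\inf_{B_{Kr}(y)}J_rg .
\]
Then $J_Rh\le J_Rg+CK^{-\gamma}$ on $\Sigma_0$.
\end{lem}

\begin{proof}
Take $R=1$, and let $U=W_1g$ and $V=W_1h$. Suppose that $\sup_{\Sigma_0}(V-U)>3\eta>0$. We must show that $\eta\le CK^{-\gamma}$, so we may assume that $K^{-\alpha}$ is at most a small universal multiple of $\eta$.

\emph{Step 1: rescaling at a maximum point.} For small $\mu>0$, the function $V-U-\mu\Theta$ has a maximum larger than $3\eta$. By Lemma \ref{lem:Difference} and \eqref{eq:Theta}, it is attained at some $y\in\Sigma_0$, and
\[
h(y)-g(y)\ge(V-U)(y)-\mu\,\partial_\nu\Theta(y)>0 .
\]
Let $r$ be given by the hypothesis. Translate $y$ to the origin, and set $\rho=Kr\le1/K$ and $m=\sup_{B_\rho}h$. Let $p$ be given by Lemma \ref{lem:Zygmund} for $V$. On $B_1^+$ define
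\begin{align*}
v(X)&=\rho^{-1}\big(V(\rho X)-V(0)\big)-p\cdot x+(m-U(0)-\eta)\,t,\\
u(X)&=\rho^{-1}\big(U(\rho X)-U(0)\big)-p\cdot x+(m-U(0)-\eta)\,t,\\
w(X)&=\rho^{-1}W_rg(\rho X).
\end{align*}
These functions solve the interior equation. Since $\Theta$ is Lipschitz,
\[
u(0)=v(0)=0,\qquad v\le u+C\mu,\qquad|w|\le1/K .
\]
Also, $v$ and its Neumann data are universally bounded, so $\norm v_{C^\alpha(B^+_{1/2})}\le C$ by Theorem \ref{thm:MS}. On $B_\rho$, the functions $U$ and $V$ oscillate by at most $CK^{-\alpha}\le\eta$. Hence, on $B_1$,
\begin{align}
-\partial_\nu v&=(h-V)(\rho x)-m+U(0)+\eta\le-\eta,\label{eq:vBC}\\
-\partial_\nu(u-w)&\ge(J_rg-U)(\rho x)-m+U(0)+\eta\ge0.\label{eq:uBC}
\end{align}
In the interior, $\M^-(D^2(u-w))\le0$.

\emph{Step 2: doubling the variables.} Fix a universal $C_2\ge1$ such that $P(X)=|X|^2-C_2t^2$ satisfies $\M^+(D^2P)<0$. Put $a=\eta/(4C_2)$ and $\phi=aP+\frac\eta4t$. Then $\phi\ge a|X|^2$ on $B_1^+$. Let $\kappa=c\eta^{2/\alpha}$, where $c$ is small and universal. We may assume that $\mu\le\kappa$. Writing $X=(x,t)$ and $Y=(x',s)$, let $(\bar X,\bar Y)$ maximize
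\[
\Phi(X,Y)=v(X)-u(Y)-\frac{|X-Y|^2}{2\kappa}-\phi(X)-\frac\eta2(t-s)
\]
over $B_{1/2}^+\times B_{1/2}^+$. Since $\Phi(0,0)=0$ and $v\le u+C\mu$,
\[
\frac{|\bar X-\bar Y|^2}{2\kappa}+a|\bar X|^2\le C|\bar X-\bar Y|^\alpha+C\mu .
\]
This gives first $|\bar X-\bar Y|\le C\sqrt\kappa$ and then $a|\bar X|^2\le C\kappa^{\alpha/2}$. If $c$ is small, it follows that $|\bar X|,|\bar Y|<1/4$.

If $\bar t=0$, then \eqref{eq:vBC} gives $\bar s/\kappa-3\eta/4\le-\eta$, which is impossible. If $\bar t>0$ and $\bar s>0$, then the theorem on sums \cite[Theorem 3.2]{CIL} gives matrices $A\le B$ with $F(A+D^2\phi)\ge0\ge F(B)$. This contradicts $\M^+(D^2\phi)<0$. Therefore $\bar s=0$. Using the maximality in $Y$ and $\bar t\ge0$, we find $p'\in\R^d$ such that
\begin{equation}\label{eq:Touch}
u(\bar Y+X)\ge u(\bar Y)+p'\cdot x+\frac\eta2t-\frac{|X|^2}{2\kappa}\qquad\text{for }X\in B_{1/4}^+ .
\end{equation}

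\emph{Step 3: a barrier.} Let $\varrho=a\kappa\le1/4$, and define
\[
z(X)=(u-w)(\bar Y+X)-u(\bar Y)-p'\cdot x,\qquad \Psi(X)=a\big(\varrho-P(X)/\varrho+t\big).
\]
We have $\M^-(D^2\Psi)>0$, and $\partial_\nu\Psi>0$ on $\Sigma_0$. By \eqref{eq:uBC} and the interior inequality for $u-w$, the minimum of $z-\Psi$ over $B_\varrho^+$ is attained where $|X|=\varrho$. There $\Psi=a(C_2t^2/\varrho+t)\le\eta t/2$. Thus \eqref{eq:Touch} gives
\[
\frac1K-a\varrho\ge z(0)-\Psi(0)\ge-\frac{\varrho^2}{2\kappa}-\frac1K .
\]
That is, $a^2\kappa\le4/K$. Hence $\eta^{2+2/\alpha}\le C/K$, as required.
\end{proof}

\begin{cor}\label{cor:TwoScale}
Let $g,h$ be continuous with $|g|,|h|\le1$, and let $K\ge1$. If $r\le R/K^2$ and $r\Lip(h)\le K^{-2}$, then
\[
J_Rg(0)\ge J_Rh(0)-\sup_{B_{3KR}}(h-J_rg)_+-CK^{-\gamma}.
\]
\end{cor}

\begin{proof}
Let $m$ be the supremum, and set
\[
h'=\max\big\{-1,\ h-m-2/K-2\dist(\cdot,B_{KR})/R\big\}.
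\]
If $h'(y)>g(y)$, then $|y|<(K+1)R$, and so $B_{Kr}(y)\subset B_{3KR}$. On $B_{Kr}(y)$, the function $h$ oscillates by at most $2/K$. Thus Lemma \ref{lem:Substitution} applies to $g$ and $h'$. Since $h'\ge h-m-2/K$ on $B_{KR}$, Lemma \ref{lem:Basic}(e) finishes the proof.
\end{proof}

\section{The Proofs of Theorems \ref{thm:Mixing}, \ref{thm:Dichotomy} and \ref{thm:Boundary}}\label{sec:Proofs}

\subsection{From the Boundary to the Strip (Proofs of Theorems \ref{thm:Mixing} and \ref{thm:Dichotomy}(i))}

We begin by deducing the positive results from Theorem \ref{thm:Boundary}.

\begin{lem}\label{lem:Transfer}
Let $|g|\le1$, $|m|\le1$, $K\ge1$ and $r=1/(K\ep)$. Then
\[
\sup_{|x|\le K,\ 0\le t\le1}|u^\ep-m(1-t)|\le\sup_{B_{2K^2r}}|J_rg-m|+CK^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $m'=\sup_{B_{2K^2r}}J_rg$ and $|x_0|\le K$. The function
\[
z=u^\ep-\ep W_rg(\cdot/\ep)-m'(1-t)-1/K
\]
satisfies $\M^+(D^2z)\ge0$ and $z\le2$ in $\Sigma^1$, and $z\le0$ on $\Sigma_1$. On $B_K(x_0)$ we have $-\partial_\nu z\le J_rg(x/\ep)-m'\le0$. By \eqref{eq:Theta} and the maximum principle in the cylinder $\{|x-x_0|\le K\}\cap\overline{\Sigma^1}$,
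\[
z\le2K^{-1/2}\big(\Theta(x-x_0,t)+2C_0(1-t)\big).
\]
Hence $u^\ep(x_0,t)\le m'(1-t)+CK^{-1/2}$. The lower bound is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Mixing} and \ref{thm:Dichotomy}(i)]
Apply Lemma \ref{lem:Transfer} with $m=\bar g$. Let $\ep\to0$ using Theorem \ref{thm:Boundary}, and then let $K\to\infty$. This gives almost sure, locally uniform convergence. Applying the lemma to the translates of $g$ and taking expectations gives \eqref{eq:Uniform}. In the algebraic case the resulting bound is $O(K^{2d}(K\ep)^\gamma+K^{-1/2})$, and we take $K$ to be a small power of $1/\ep$.
\end{proof}

\subsection{Mixing Data (Proof of Theorem \ref{thm:Boundary}, First Case)}

Set
\[
m_R(y)=\E J_Rg(y),\qquad\theta(R)=\sup_y\E|J_Rg(y)-m_R(y)| .
\]
The next estimate uses neither stationarity nor any regularity of the law of $g$.

\begin{lem}\label{lem:Concentration}
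For all $R>0$ and all integers $N\ge3$,
\[
\theta(R)\le CN^{-\gamma}+CN^{3d}\beta_g(R/N^2).
\]
\end{lem}

\begin{proof}
After a translation and a dilation, we may take $y=0$ and $R=N$. It suffices to bound $\E|J_Ng(0)-m|$ for some constant $m$.

\emph{Step 1: reduction to independent blocks.} Let $(Q_i)_{i\in I}$ be the unit lattice cubes that meet $B_{N^2}$, so that $|I|\le CN^{2d}$. Choose continuous cutoffs $0\le\zeta_i\le1$, supported in the cube of side $1-1/N$ concentric with $Q_i$ and equal to $1$ on the concentric cube of side $1-2/N$. On $B_{N^2}$, the functions $g$ and $\sum_i\zeta_ig$ agree outside $d$ sets that are $(1/N,N)$-thin. By Lemma \ref{lem:Thin},
\[
\Big|J_Ng(0)-J_N\Big[\sum_i\zeta_ig\Big](0)\Big|\le CN^{-\alpha}.
\]
The supports of the $\zeta_i$ are at mutual distance at least $1/N$. Decoupling one block at a time, we see that the law of $(\zeta_ig)_{i\in I}$ is within total variation distance $|I|N^d\beta_g(1/N)$ of the product of its marginals. Let $(a_i)$ and $(b_i)$ be two independent samples of this product law. It remains to prove that
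\begin{equation}\label{eq:Copies}
\E\Big|J_N\Big[\sum_ia_i\Big](0)-J_N\Big[\sum_ib_i\Big](0)\Big|\le CN^{-\gamma}.
\end{equation}

\emph{Step 2: smooth selectors.} Fix $(a_i)$ and $(b_i)$, and for $s\in[0,1]^I$ define
\[
f(s)=J_N\Big[\sum_i\big(s_ia_i+(1-s_i)b_i\big)\Big](0).
\]
This function is $2$-Lipschitz for the $\ell^\infty$ norm, so $\sum_i|\partial_if|\le2$ almost everywhere. A single cube is $(\sqrt d/N,N)$-thin, so $|\partial_if|\le CN^{-\alpha}$ by Lemma \ref{lem:Thin}. Hence $|\nabla f|^2\le CN^{-\alpha}$, and $f$ is $CN^{-\alpha/2}$-Lipschitz for the Euclidean norm.

Let $U_i$ be independent and uniform on $[-1,1]$. Put $\eta=N^{-\alpha/4}$ and
\[
S_i=\ind_{\{U_i>0\}},\qquad\tilde S_i=\min\{1,(U_i/\eta)_+\}.
\]
The Poincar\'e inequality on $[-1,1]^I$ has a constant independent of $|I|$. It gives
\begin{equation}\label{eq:Poincare}
\operatorname{Var}_Uf(\tilde S)\le C\eta^{-2}N^{-\alpha}=CN^{-\alpha/2}.
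\end{equation}

\emph{Step 3: removing the smoothing.} Call $Q_i$ defective if $S_i\ne\tilde S_i$. These events are independent and have probability at most $\eta$. Let $M=\lceil N^{\alpha/(8d)}\rceil\le N$, and group the unit cubes into lattice cubes of side $M$. The probability that some group contains at least $k$ defective cubes is at most
\[
CN^{2d}(M^d\eta)^k\le CN^{2d}(2^dN^{-\alpha/8})^k .
\]
For a large universal $k$, this is at most $C/N$. Outside this event, we sort the groups by the parities of their coordinates. This splits the defective cubes into at most $2^dk$ families with $M$-separated centers, and the union of each family is $(\sqrt d/M,N)$-thin. By Lemma \ref{lem:Thin},
\[
\E_U|f(S)-f(\tilde S)|\le CM^{-\alpha}+C/N .
\]
Together with \eqref{eq:Poincare}, this shows that $f(S)$ is within $CN^{-\gamma}$ of a constant in $L^1$.

\emph{Step 4: symmetrization.} The vector $\ind-S$ has the same law as $S$. Therefore
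\[
\E_U|f(S)-f(\ind-S)|\le CN^{-\gamma},
\]
uniformly in $(a_i)$ and $(b_i)$. For each fixed $S\in\{0,1\}^I$, exchanging $a_i$ and $b_i$ for those $i$ with $S_i=0$ does not change their joint law. So averaging the last inequality over $(a_i)$ and $(b_i)$ gives exactly \eqref{eq:Copies}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Boundary} under the hypotheses of Theorem \ref{thm:Mixing}]
Take a net of mesh $sR$ in $B_{KR}(y)$, and use Lemma \ref{lem:Basic}(d). Choosing $s=(\theta(R)/2)^{1/(2d)}$, we find
\begin{equation}\label{eq:Net}
\E\sup_{B_{KR}(y)}|J_Rg-m_R|\le C(K/s)^d\theta(R)+Cs^\alpha\le CK^d\theta(R)^\gamma .
\end{equation}
Let $f=|J_Rg-m_R|$ and $R\le R'\le2R$. By Lemma \ref{lem:Basic}(c),
\[
J_{R'}g\le\sup m_R+f+J^+_{R'}f .
\]
By Lemma \ref{lem:Basic}(e) and \eqref{eq:Net}, $\E J_{R'}^+f\le CK^d\theta(R)^\gamma+CK^{-1/2}$ for every $K\ge1$. Optimizing in $K$ gives $m_{R'}\le\sup m_R+C\theta(R)^\gamma$ with a smaller $\gamma$, and there is a matching lower bound. By iteration, for all $R'\ge R$,
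\begin{equation}\label{eq:Means}
\inf m_R-T(R)\le m_{R'}\le\sup m_R+T(R),\qquad T(R):=C\sum_{k\ge0}\theta(2^kR)^\gamma .
\end{equation}

Suppose that $\beta_g(r)=O((\log r)^{-q_0})$. Lemma \ref{lem:Concentration} with $N=\lceil(\log R)^{q_0/(6d)}\rceil$ gives $\theta(R)=O((\log R)^{-cq_0})$ with $c$ universal. We fix $q_0$ so large that $T(R)=O((\log R)^{-3})$.

Next we use almost periodicity, as in \cite{Ishii,GS}. If $\delta,L,\tau$ are as in Definition \ref{def:AP}, then $\norm{m_R(\cdot+\tau)-m_R}\le\delta$. With Lemma \ref{lem:Basic}(d), this gives $\osc m_R\le\delta+C(L/R)^\alpha$. Hence $\osc m_R\to0$, and \eqref{eq:Means} shows that $m_R$ converges uniformly to a constant $\bar g$. Moreover,
\begin{equation}\label{eq:Rate}
\sup_y\E\sup_{B_{KR}(y)}|J_Rg-\bar g|\le\osc m_R+CK^dT(R)\to0 .
\end{equation}

The right side of \eqref{eq:Net} is summable along $R_k=e^{\sqrt k}$, so almost sure convergence holds along this sequence. For $R_k\le R\le R_{k+1}$, Lemma \ref{lem:Basic}(c) gives $\norm{J_Rg-J_{R_k}g}\le2(1-R_k/R_{k+1})\to0$. Thus it holds as $R\to\infty$.

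In the algebraic case, take $N=\lceil R^{\min\{1/4,\,q/(12d)\}}\rceil$ in Lemma \ref{lem:Concentration}. Then $T(R)$ decays like a power of $R$. Also $\osc m_R\le CR^{-\alpha}$, because $m_R$ is periodic. Now \eqref{eq:Rate} gives the stated rate.
\end{proof}

We record a special case for later use. If $g$ is stationary, $|g|\le1$, and $g$ has range at most $\ell$, then
\begin{equation}\label{eq:FiniteRange}
\E\sup_{B_{KR}}|J_Rg-\bar g|\le CK^d(\ell/R)^\gamma\qquad(K\ge1,\ R>0),
\end{equation}
with universal constants. To see this, scale to $\ell=1$, take $N=\lfloor\sqrt R\rfloor$ in Lemma \ref{lem:Concentration} when $R\ge9$, and use \eqref{eq:Rate}.

\subsection{Ergodic Data (Proof of Theorem \ref{thm:Boundary}, Second Case)}

After replacing $(F,g)$ by $(\tilde F,-g)$ if necessary, we may assume that
\begin{equation}\label{eq:Above}
\bar\psi\ge\mean\psi\quad\text{for all continuous periodic }\psi .
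\end{equation}
This hypothesis enters only through the next lemma. We write $\mean h_L$ for the average of $h$ over $[-L/2,L/2]^d$.

\begin{lem}\label{lem:Mean}
Assume \eqref{eq:Above}. If $h$ is continuous and $|h|\le1$, then for all $R>0$ and $L\ge4$,
\[
\mean h_{LR}\le\mean{J_Rh}_{LR}+CL^{-1/4}.
\]
\end{lem}

\begin{proof}
Take $R=1$. Let $\psi$ be continuous and $L\Z^d$-periodic, with $|\psi|\le1$ and $\psi=h$ on $[-L/2+1,L/2-1]^d$. By Lemma \ref{lem:Periodic} and \eqref{eq:Above},
\[
\mean{\psi-J_1\psi}\le\overline{\psi-J_1\psi}=0 .
\]
Lemma \ref{lem:Basic}(e) gives $|J_1\psi-J_1h|\le CL^{-1/4}$ at the points of $[-L/2,L/2]^d$ whose distance to its boundary exceeds $1+\sqrt L$. The remaining points form a fraction at most $CL^{-1/2}$ of the cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Boundary} under the hypotheses of Theorem \ref{thm:Dichotomy}(i)]
Let
\[
g_*=\liminf_{R\to\infty}J_Rg(0),\qquad g^*=\limsup_{R\to\infty}J_Rg(0).
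\]
These are translation invariant by Lemma \ref{lem:Basic}(d), so they are almost surely constant. We will use the ergodic theorem in the following form. If $G$ is a closed set that depends on $g$ measurably and equivariantly, then almost surely its density in large balls or cubes centered at the origin tends to $\PP(0\in G)$.

\emph{Step 1.} We claim that almost surely, for every $K$,
\begin{equation}\label{eq:Robust}
g_*\le\liminf_{R\to\infty}\,\inf_{B_{KR}}J_Rg,\qquad\limsup_{R\to\infty}\,\sup_{B_{KR}}J_Rg\le g^* .
\end{equation}
Given $\delta\in(0,1)$, let $G$ be the set of $y$ such that $g_*-\delta\le J_Rg(y)\le g^*+\delta$ for all $R\ge n$. For large $n$, we have $\PP(0\notin G)<(\delta/(K+1))^d$. By the ergodic theorem, for all large $R$, every point of $B_{KR}$ is then within distance $\delta R$ of $G$. Lemma \ref{lem:Basic}(d) gives \eqref{eq:Robust} up to an error $C\delta^\alpha$, and $\delta$ is arbitrary. It now suffices to prove that $g_*=g^*$.

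\emph{Step 2.} We claim that almost surely there are sequences $R_j\to\infty$ and $R_j'\to\infty$ such that
\begin{equation}\label{eq:Flat}
J_{R_j}g(R_j\,\cdot)\to g^*,\qquad J_{R'_j}g(R'_j\,\cdot)\to g_*\qquad\text{locally uniformly}.
\end{equation}
Choose $R_j$ with $J_{2R_j}g(0)\to g^*$. Along a subsequence, $J_{R_j}g(R_j\,\cdot)$ converges locally uniformly to a function $f$, and $f\le g^*$ by \eqref{eq:Robust}. Lemma \ref{lem:Basic}(c), rescaled, gives in the limit
\[
g^*\le\tfrac12f(0)+\tfrac12J_2^+f(0).
\]
Hence $J_2^-(g^*-f)(0)\le0$, and $f\equiv g^*$ by Lemma \ref{lem:Basic}(f). The sequence $R_j'$ is obtained in the same way.

\emph{Step 3.} Suppose that $g_*<g^*$, and fix $m\in(g_*,g^*)$ and $K\ge1$. Let
\[
G_n=\big\{y:\ J_rg\ge m\text{ on }B_{(K+1)r}(y)\text{ for some }r\in[1,n]\big\}.
\]
By the first part of \eqref{eq:Flat}, $p_n:=\PP(0\in G_n)\to1$. Define
\[
h=-1+(1+m)\big(1-\dist(\cdot,G_n)\big)_+ .
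\]
Then $-1\le h\le m$, with $h=m$ on $G_n$. If $h(y)>g(y)$, then $y$ is within distance $1$ of $G_n$, and so $J_rg\ge m$ on $B_{Kr}(y)$ for some $r\in[1,n]$. Lemma \ref{lem:Substitution} therefore gives
\[
J_Rh\le J_Rg+CK^{-\gamma}\qquad\text{for all }R\ge nK^2 .
\]
Combining this with Lemma \ref{lem:Mean} at $R=R_j'$, we get
\[
\mean h_{LR_j'}\le\mean{J_{R_j'}g}_{LR_j'}+CK^{-\gamma}+CL^{-1/4}.
\]
Let $j\to\infty$. The ergodic theorem and the second part of \eqref{eq:Flat} yield
\[
p_nm-(1-p_n)\le g_*+CK^{-\gamma}+CL^{-1/4}.
\]
Letting $n\to\infty$ and then $K,L\to\infty$, we obtain $m\le g_*$. This is a contradiction.
\end{proof}

\subsection{Failure of Homogenization (Proof of Theorem \ref{thm:Dichotomy}(ii))}

In this subsection constants may depend on $F$. We first amplify a gain over the mean until it is carried by a sparse set.

\begin{lem}\label{lem:Pattern}
Suppose that $\bar\psi>\mean\psi$ for some periodic $\psi$. For every large integer $M$ there is a $\Z^d$-periodic function $\chi$ with values in $[0,1]$ such that
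\[
\bar\chi\ge1-1/M,\qquad\Lip(\chi)\le e^{M^2},
\]
and the $e^{-M^2}$-neighborhood of $\{\chi>0\}$ has density at most $1/M$.
\end{lem}

\begin{proof}
After smoothing $\psi$, adding a constant, and multiplying by a positive constant, we may assume that $\psi$ is Lipschitz and $\Z^d$-periodic, $|\psi|\le1$, and $a:=\bar\psi>0>\mean\psi$. Let $\sigma(s)=1/(1+e^{-s})$. Since $|\sigma''|\le\sigma'$,
\begin{equation}\label{eq:Logistic}
\sigma(s+\tau)\ge\sigma(s)+\sigma'(s)(\tau-2\tau^2)\qquad\text{for }|\tau|\le1 .
\end{equation}
For a large integer $N$, set $s_0=\log(4M)$ and
\[
S_j(x)=s_0+\frac a2\sum_{i=1}^j\psi(N^ix),\qquad\text{so that}\quad\Lip(S_j)\le CN^j .
\]
Let $r=N^{-j-1/2}$. By \eqref{eq:Logistic} and Lemma \ref{lem:Periodic}, for every constant $s$,
\begin{align*}
J_r\big[\sigma\big(s+\tfrac a2\psi(N^{j+1}\cdot)\big)\big]&\ge\sigma(s)+\tfrac a2\sigma'(s)\big(J_r[\psi(N^{j+1}\cdot)]-a\big)\\
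&\ge\sigma(s)-CN^{-\alpha/2}.
\end{align*}
On $B_{N^{1/4}r}(y)$, we have $|S_j-S_j(y)|\le CN^{-1/4}$. Taking $s=S_j(y)$ and using Lemma \ref{lem:Basic}(e), we get $J_r\sigma(S_{j+1})\ge\sigma(S_j)-CN^{-\gamma}$ everywhere. Corollary \ref{cor:TwoScale}, applied at every point with $R=1$ and $K=N^{1/5}$, now gives $J_1\sigma(S_{j+1})\ge J_1\sigma(S_j)-CN^{-\gamma}$. Hence
\begin{equation}\label{eq:Kept}
\overline{\sigma(S_k)}\ge\inf J_1\sigma(S_k)\ge1-\frac1{4M}-CkN^{-\gamma}.
\end{equation}

On the other hand, on the unit torus the covariance of $\psi(N^i\cdot)$ and $\psi(N^j\cdot)$ is $O(N^{-|i-j|})$. So $S_k$ has variance at most $Ck$, and its mean is $s_0+\frac{ka}2\mean\psi$. Take $k=\lceil C_3M\rceil$ with $C_3$ large. By Chebyshev's inequality, the set $\{S_k>-s_0-1\}$ has density at most $1/M$. Then take $N$ to be a fixed power of $M$, so large that the last term in \eqref{eq:Kept} is at most $1/(4M)$. For large $M$, we have $\Lip(S_k)\le CN^k\le e^{M^2}$. Since $\sigma(-s_0)\le1/(4M)$, the function $\chi=(\sigma(S_k)-\sigma(-s_0))_+$ has all the required properties.
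\end{proof}

To obtain good mixing, we scatter pieces of this pattern at random, on many scales.

\begin{lem}\label{lem:Sparse}
Under the hypothesis of Lemma \ref{lem:Pattern}, for every small $p>0$ there is a stationary $1$-Lipschitz field $\xi$, with values in $[0,1]$ and range at most $\exp(p^{-C})$, such that
\[
\bar\xi\ge1-2p,\qquad\sup_{r>0}\beta_\xi(r)\le Cp,\qquad\PP(\xi\not\equiv0\text{ on }B_1)\le Cp .
\]
\end{lem}

\begin{proof}
Let $\Pi$ be a Poisson process of intensity $p$ in $\R^d$. Put
\[
\zeta(x)=\min\{1,(2-|x|)_+\},\qquad b=\max_{z\in\Pi}\zeta(4(\cdot-z)).
\]
The field $b$ is stationary and has range at most $5$.

\emph{Step 1: we show that $\bar b\ge p^C$.} Let $z\in\Pi$. By Lemma \ref{lem:Basic}(b) and (f), $J_1b\ge c$ on $B_1(z)$. If $J_rb\ge m$ on $B_r(z)$, then (c), (f) and scaling give
\[
J_{2r}b\ge\tfrac m2J_{2r}^-\big[\zeta(2(\cdot-z)/r)\big]\ge cm\quad\text{on }B_{2r}(z).
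\]
Hence $J_\ell b\ge c\ell^{-C}$ on $B_\ell(z)$ whenever $\ell$ is a power of two. Choose such an $\ell$ in $[p^{-2},2p^{-2})$, and let $R=\exp(p^{-1/2})$. The balls $B_\ell(z)$ cover $B_{R^2}$ with probability at least $1-CR^{2d}e^{-c/p}\ge1/2$. On this event, (c) and (e) give $J_Rb(0)\ge cp^C-CR^{-1/2}$. Since $J_Rb\ge0$ always, \eqref{eq:FiniteRange} yields $\bar b\ge cp^C-CR^{-\gamma}$. This proves the claim, with a larger $C$.

\emph{Step 2: the gain from one layer.} Let $M=\lceil2/(p\bar b)\rceil$, so that $1/p\le M\le p^{-C}$. Take $\chi$ from Lemma \ref{lem:Pattern}, and set
\[
L=\exp(M^3),\qquad\omega=\max_{z\in\Pi}\,\zeta(\cdot-z)\,\chi(L(\cdot-z)).
\]
This field is stationary and $L^2$-Lipschitz, and it has range at most $5$. Let $f$ be a stationary field, independent of $\Pi$, with values in $[0,1]$ and range at most $5/L$. We claim that
\begin{equation}\label{eq:Gain}
\bar f\le1-2p\quad\Longrightarrow\quad\overline{\max\{f,\omega\}}\ge\bar f+p\bar b/2 .
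\end{equation}

Write $g=\max\{f,\omega\}$ and $h=\bar f+pb$. Then $\Lip(h)\le1$ and $h\le1-p\le\bar\chi$. Let $K=L^c$ and $r=K^{-2}$, where $c$ is so small that, by \eqref{eq:FiniteRange} and Lemma \ref{lem:Periodic},
\[
\E\sup_{B_{3K^2}}|J_rf-\bar f|\le C/K,\qquad\norm{J_r[\chi(L\,\cdot)]-\bar\chi}\le C/K .
\]
If $b(x)=0$, then $h(x)-J_rg(x)\le\bar f-J_rf(x)$. If $b(x)>0$, then $|x-z|<1/2$ for some $z\in\Pi$, and $g\ge\chi(L(\cdot-z))$ on $B_{1/2}(x)$. In that case Lemma \ref{lem:Basic}(e) gives $J_rg(x)\ge\bar\chi-C/K\ge h(x)-C/K$. Corollary \ref{cor:TwoScale} with $R=K$ therefore yields
\[
\E J_Kg(0)\ge\bar f+p\,\E J_Kb(0)-CK^{-\gamma}.
\]
Both $g$ and $b$ have range at most $5$, so \eqref{eq:FiniteRange} gives $\bar g\ge\bar f+p\bar b-CK^{-\gamma}$. For small $p$ we have $CK^{-\gamma}\le1/M\le p\bar b/2$, and \eqref{eq:Gain} follows.

\emph{Step 3: stacking the layers.} Let $\omega_1,\dots,\omega_M$ be independent copies of $\omega$, and define
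\[
\xi=\max_{1\le j\le M}\omega_j(\cdot/L^{j+2}).
\]
This field is $1$-Lipschitz and has range at most $5L^{M+2}\le\exp(p^{-C})$. Effective constants are monotone in the data and invariant under dilation. By \eqref{eq:Gain}, each new layer raises the constant by at least $p\bar b/2\ge1/M$, as long as it is at most $1-2p$. Hence $\bar\xi\ge1-2p$.

Let $\pi(r)=\PP(\omega\not\equiv0\text{ on }[0,r]^d)$. For $r\le5$ we have $\pi(r)\le Cp$. For $r\le L^{-2}$, the event requires a point $z\in\Pi\cap B_3$ such that $-Lz$ is within distance $\sqrt d/L<e^{-M^2}$ of $\{\chi>0\}$. Thus $\pi(r)\le Cp/M$ for such $r$. Summing over the layers gives $\PP(\xi\not\equiv0\text{ on }B_1)\le Cp$.

By (M2), the mixing coefficient of the $j$th layer is at most $Cp/M$ for $r\le L^j$, and at most $Cp$ for all $r$. It vanishes for $r\ge5L^{j+2}$. For a given $r$, at most three indices satisfy $L^j<r<5L^{j+2}$. So (M1) gives $\beta_\xi(r)\le Cp$.
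\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dichotomy}(ii)]
Since $F$ is not one-sided, Lemma \ref{lem:Sparse} applies to both $F$ and $\tilde F$. Fix a large $k_0$. For $k\ge k_0$, take independent fields from that lemma with $p=2^{-k}$, using $F$ for odd $k$ and $\tilde F$ for even $k$. Let $\xi_k$ be the $k$th field dilated by the factor $\rho_k$, where $\rho_{k_0}=1$ and
\[
\ell_k=\rho_k\exp(2^{Ck}),\qquad r_k=2^k\ell_k,\qquad\rho_{k+1}=3k^2r_k .
\]
Here $C$ is the constant in the range bound of Lemma \ref{lem:Sparse}. Thus $\xi_k$ has range at most $\ell_k$, and $\log\ell_k\le2^{C'k}$ for some constant $C'$.

Put $f_k=\xi_k$ for odd $k$ and $f_k=1-\xi_k$ for even $k$. The effective constants $\bar f_k$ for the operator $F$ tend to $1$ along odd $k$ and to $0$ along even $k$. Starting from $g_{k_0-1}=0$, define
\[
g_k=\max\{g_{k-1},f_k\}\quad(k\text{ odd}),\qquad g_k=\min\{g_{k-1},f_k\}\quad(k\text{ even}).
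\]
Then $g_k=g_{k-1}$ wherever $\xi_k=0$, and $\PP(\xi_k\not\equiv0\text{ on }B_{\rho_k})\le C2^{-k}$. By the Borel--Cantelli lemma, the $g_k$ converge almost surely to a field $g$, and $g=g_k$ on $B_{\rho_{k+1}}$ for all large $k$. The field $g$ is stationary and $1$-Lipschitz, with values in $[0,1]$. By (M1),
\[
\beta_g(r)\le C\sum_{k:\,\ell_k>r}2^{-k}=O\big((\log r)^{-1/C'}\big).
\]
In particular, $g$ is mixing and hence ergodic.

By \eqref{eq:FiniteRange},
\[
\E\sup_{B_{2k^2r_k}}|J_{r_k}f_k-\bar f_k|\le Ck^{2d}2^{-\gamma k}.
\]
This is summable, so the supremum tends to zero almost surely. For large $k$, on $B_{3k^2r_k}$ we have $g\ge f_k$ if $k$ is odd and $g\le f_k$ if $k$ is even. Since $0\le g\le1$, Lemma \ref{lem:Basic}(e) shows that, almost surely,
\[
\sup_{B_{2k^2r_k}}|J_{r_k}g-1|\to0\quad(k\text{ odd}),\qquad\sup_{B_{2k^2r_k}}|J_{r_k}g|\to0\quad(k\text{ even}).
\]
Lemma \ref{lem:Transfer} with $K=k$ and $\ep=1/(kr_k)$ completes the proof.
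\end{proof}

\subsection{Examples (Proof of Proposition \ref{prop:Examples})}

\begin{proof}[Proof of (i)]
A convex homogeneous $F$ has a linear minorant, namely any subgradient at $0$. So suppose that $F(A)\ge\Tr(A_0A)$ for all $A$. Since $F\le\M^+$, we have $\lambda\,\mathrm{Id}\le A_0\le\Lambda\,\mathrm{Id}$. Let $J_R^0$ be the resolvent of this linear operator. By comparison, $J_R\psi\ge J_R^0\psi$. The map $J_R^0$ is linear and bounded, commutes with translations, and fixes constants, so it preserves the means of periodic functions. Hence $\bar\psi=\lim_R\mean{J_R\psi}\ge\mean\psi$. For a linear majorant, apply this argument to $\tilde F$.
\end{proof}

\begin{proof}[Proof of (ii)]
Both operators have the form $F=\Tr+\kappa\Psi$, with $\Psi$ Lipschitz and positively homogeneous. They are therefore uniformly elliptic for small $\kappa$. For the first, $\tilde F=F$. For the second, $\tilde F$ is obtained from $F$ by exchanging $x_1$ and $x_2$. In both cases it is thus enough to find one periodic $\psi$ with $\bar\psi>\mean\psi$.

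We first find a harmonic function $h(x_1,t)$, which is $2\pi$-periodic in $x_1$ and whose derivatives are $O(e^{-t})$, such that
\[
I:=\int_0^\infty\mean{\Psi(D^2h)(\cdot,t)}\,dt>0 .
\]
For the second operator, take $h=e^{-t}\cos x_1$. For the first, we have $\Psi(D^2h)=\operatorname{Re}(w^2/\bar w)$ with $w=h_{x_1x_1}-ih_{x_1t}$. Let $\zeta=x_1+it$ and $h=\operatorname{Re}(-e^{i\zeta}+\frac1{32}e^{4i\zeta})$. Then $w=e^{i\zeta}-\frac12e^{4i\zeta}$. With $\varrho=\frac12e^{-3t}$, a geometric series gives
\[
\frac{w^2}{\bar w}=e^{-t}e^{3ix_1}\frac{(1-\varrho e^{3ix_1})^2}{1-\varrho e^{-3ix_1}},\qquad\mean{w^2/\bar w}=e^{-t}\varrho(1-\varrho^2)^2>0 .
\]

Next let $f=-\Psi(D^2h)+\frac I4e^{-t/2}$. This function and its gradient are $O(e^{-t/2})$. Cut it off so that it is unchanged for $t\ge0$ and vanishes for $t\le-1$, and solve $\Delta z=f$ by Fourier series in $x_1$. For the zero mode take $\int_t^\infty(s-t)\mean{f(\cdot,s)}\,ds$, and for the mode $k\ne0$ convolve with $-e^{-|k||t|}/(2|k|)$. Then $z=O(e^{-t/2})$ for $t\ge-1$, and Schauder estimates give $|D^2z|\le Ce^{-t/2}$ for $t\ge0$, with $C$ independent of $\kappa$. The bounded periodic function $U=h+\kappa z$ satisfies, for small $\kappa$,
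\[
F(D^2U)\ge\kappa\big(\tfrac I4-C\kappa\big)e^{-t/2}\ge0\quad\text{in }\Sigma^\infty .
\]
Let $\psi=-\partial_\nu U|_{\Sigma_0}$. By comparison, $W_R\psi\ge U-\norm U$ for every $R$, and so $\bar\psi\ge0$. On the other hand,
\[
\mean\psi=\kappa\int_0^\infty\mean{f(\cdot,t)}\,dt=-\kappa I/2<0 .\qedhere
\]
\end{proof}

\appendix

\section{Comparison and Existence for Viscosity Solutions}\label{sec:Visc}

The facts in this appendix are standard \cite{CIL}. We include the short arguments because our domains are unbounded. Let $\kappa\ge0$, and let $f$ be continuous. An upper semicontinuous function $u$ satisfies $\kappa u-\partial_\nu u\le f$ on $\Sigma_0$ if
\[
\kappa u(y)-\partial_\nu\phi(y)\le f(y)
\]
whenever $\phi\in C^2$ touches $u$ from above at $y\in\Sigma_0$, relative to $\{t\ge0\}$. The opposite inequality is defined in the same way. Adding $\mu t-Nt^2$ to $\phi$, with $\mu$ small and $N$ large, shows that for uniformly elliptic equations this agrees with the usual relaxed definition; see \cite[Proposition 7.11]{CIL} and \cite[Appendix A]{GS}. In particular, Perron's method applies.

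\begin{lem}\label{lem:Difference}
In a relatively open subset of $\{t\ge0\}$, let $u$ be upper semicontinuous and $v$ be lower semicontinuous. Suppose that $F(D^2u)\ge0\ge F(D^2v)$ for $t>0$, and that $\kappa u-\partial_\nu u\le f_1$ and $\kappa v-\partial_\nu v\ge f_2$ on $\Sigma_0$. Then $z=u-v$ satisfies $\M^+(D^2z)\ge0$ for $t>0$ and $\kappa z-\partial_\nu z\le f_1-f_2$ on $\Sigma_0$.
\end{lem}

\begin{proof}
The interior inequality is the usual consequence of the theorem on sums \cite[Theorem 3.2]{CIL}. Suppose that $\phi$ touches $z$ from above at $0\in\Sigma_0$ and violates the boundary inequality. After adding $\mu t-Nt^2+|X|^4$ to $\phi$, we may assume that the contact is strict and that $\M^+(D^2\phi(0))<0$. Choose $q$ with
\[
f_1(0)-\kappa u(0)+\partial_\nu\phi(0)<q<f_2(0)-\kappa v(0).
\]
Maximize $u(X)-v(Y)-\phi(X)-|X-Y|^2/(2\delta)+q(t-s)$ near the origin, where $t$ and $s$ are the last coordinates of $X$ and $Y$. As $\delta\to0$, the maximizers tend to $0$, with $u(X)\to u(0)$ and $v(Y)\to v(0)$. If $t=0$, then $\kappa u(X)-\partial_\nu\phi(X)+s/\delta+q\le f_1(X)$. If $s=0$, then $\kappa v(Y)-t/\delta+q\ge f_2(Y)$. For small $\delta$, both contradict the choice of $q$. So both points are interior, and the theorem on sums gives $\M^+(D^2\phi(X))\ge0$, a contradiction.
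\end{proof}

\begin{cor}
Let $z$ be upper semicontinuous and bounded above, with $\M^+(D^2z)\ge0$. Then $z\le0$ in each of the following cases:
\begin{itemize}
\item[(i)] the domain is $\Sigma^\infty$, and $R^{-1}z-\partial_\nu z\le0$ on $\Sigma_0$;
\item[(ii)] the domain is $\Sigma^r$, $-\partial_\nu z\le0$ on $\Sigma_0$, and $z\le0$ on $\Sigma_r$.
\end{itemize}
\end{cor}

\begin{proof}
Scale to $R=r=1$. By \eqref{eq:Theta}, for $\mu>0$ the function $z-\mu\Theta$ in case (i), and the function $z-\mu(\Theta+2C_0(1-t))$ in case (ii), cannot have a positive maximum. Both tend to $-\infty$ at infinity, so they are nonpositive. Now let $\mu\to0$.
\end{proof}

Perron's method now gives unique bounded continuous solutions of all the problems used above. The barriers are $\pm R\norm g$ for \eqref{eq:Robin}, $\pm\norm g(1-t)$ for \eqref{eq:Main}, and $U\pm2(\rho-t)$ in Lemma \ref{lem:Zygmund}.

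\section{Estimates for the Neumann Problem}\label{sec:Reg}

We use the following result of Milakis and Silvestre \cite[Theorems 8.1 and 8.2]{MS}; see also \cite{LZ}. For the classical attainment of the boundary condition, see \cite[Appendix A]{GS}.

\begin{thm}\label{thm:MS}
There are universal constants $\alpha\in(0,1)$ and $C$ with the following property. Let $u\in C(B_1^+)$ solve $F(D^2u)=0$ in the interior of $B_1^+$, with $-\partial_\nu u=f$ on $B_1$, where $f$ is bounded and continuous. Then:
\begin{itemize}
\item[(i)] $\norm u_{C^\alpha(B_{1/2}^+)}\le C(\norm u+\norm f)$;
\item[(ii)] if $f=0$, then $\norm u_{C^{1,\alpha}(B_{1/2}^+)}\le C\norm u$, and $\partial_\nu u=0$ holds classically on $B_{1/2}$.
\end{itemize}
\end{thm}

\end{document}
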